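# A short proof of the Ruzmaikina–Aizenman theorem by time reversal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Infinitely many particles on the line make i.i.d. jumps. Ruzmaikina and Aizenman proved that a law which is stationary as seen from the leading particle is a mixture of Poisson processes with exponential intensity. We give a short proof that reads a single step forwards and backwards. It uses no Poisson approximation, large deviation estimate or compactness argument. It also needs none of the original density, moment or growth hypotheses: the jump law only has to be nonlattice.

## 1. Introduction

### The theorem

Let $\Omega$ be the set of sequences $0=x_1\ge x_2\ge\cdots$ with $x_i\to-\infty$. These are particle configurations seen from their leader. Fix a probability measure $g$ on $\mathbb R$. One *step* adds independent $g$-distributed jumps $h_i$ to the positions $x_i$, ranks the results in decreasing order, and subtracts the largest.

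A law $\mu$ on $\Omega$ is *quasi-stationary* if, starting from $\mu$, the step is almost surely well defined (that is, $x_i+h_i\to-\infty$) and its result again has law $\mu$. This is the definition in [7, Section 2], where laws on the σ-algebra of the gaps are identified with laws on $\Omega$.

For $s>0$, let $\mu_s$ be the law of the Poisson process with intensity $se^{-sx}dx$, seen from its leader. Call $g$ *nonlattice* if it is not concentrated on any set $a+b\mathbb Z$. Equivalently, the differences of points of its support generate a dense subgroup of $\mathbb R$. Put

$$
S=\Big\{s>0:\int e^{sh}g(dh)<\infty\Big\},\qquad
g_s(dh)=\frac{e^{sh}g(dh)}{\int e^{su}g(du)}\quad(s\in S).
$$

**Theorem.** *Let $g$ be nonlattice. A law $\mu$ on $\Omega$ is quasi-stationary if and only if $\mu=\int\mu_s\,\pi(ds)$ for some probability measure $\pi$ on $S$. In particular, if $S$ is empty there is no quasi-stationary law.*

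### Previous results

Ruzmaikina and Aizenman [7, Theorem 4.2] proved this under three hypotheses:

- $g$ has a density;
- all exponential moments of $g$ are finite;
- $\mathbb E_\mu\#\{i:x_i\ge-y\}\le Ae^{\lambda y}$ for some $A,\lambda$ and all $y\ge0$.

A law with a density is nonlattice, so the theorem above contains theirs. Their proof approximates the long-time evolution by Poisson processes. It then identifies the limiting intensities as Laplace transforms, using a uniform Bahadur–Rao estimate, bounds on the front and tightness. It concludes with a "steepness" order on these transforms.

Arguin [1] modified one lemma of that proof to replace the growth bound by almost sure finiteness of $\sum_i e^{\beta x_i}$ for some $\beta>0$. Arguin and Aizenman [3] adapted the result to particles carrying overlaps. Shkolnikov [8] proved versions for heavy-tailed jumps in the domain of attraction of a stable law and for lattice-type jumps, assuming of the configuration only that no two particles coincide. To my knowledge, the existing proofs of the Ruzmaikina–Aizenman theorem all follow the original scheme.

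Laws that are stationary without recentring were classified by Liggett [6], and Chen, Garban and Shekhar [4] gave a new proof for Brownian particles. Those results do not cover recentring at the random position of the leader.

### What is new

The contribution is the proof, together with the removal of all three hypotheses at once. The proof has three parts.

1. The past jumps of a particle are exchangeable. Their empirical law is therefore a conserved *type*, and given the types, particles also jump independently backwards in time.
2. A jump is thus independent both of its starting point and of its end point, in a sense made precise in Section 3. This forces an exponential density for the particle's position.
3. If two exponents occurred, the lead would pass from the smaller to the larger more often than the other way. Stationarity forbids this.

Beyond basic measure theory and the elementary properties of Poisson processes, we use only Kolmogorov's extension theorem and the following form of de Finetti's theorem [5]: *the empirical measures of an infinite exchangeable real sequence almost surely converge weakly to a random probability measure.*

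Part 1 builds on Arguin [2], who used exchangeability of past increments to define a particle's past velocity. Part 2 is a converse to the computation in [7, Proposition 3.1]. It uses the standard device of summing over tagged particles, that is, a Campbell measure. Part 3 is a one-step counterpart of the observation in [7, Section 7] that larger exponents gain weight under the evolution. No result of these papers is used.

In Sections 2–4, $g$ is nonlattice and $\mu$ is quasi-stationary.

## 2. The step backwards

Break ties in the ranking with fresh independent uniform variables, one per particle per step. (If $g$ has a density, ties do not occur.) Each step then gives a bijection from old ranks to new ranks, so particles can be followed through time.

Start from $\mu$, and at each time record the configuration together with the jumps and tie-breakers of the next step. This sequence is stationary, so Kolmogorov's theorem extends it to all times in $\mathbb Z$. The jumps and tie-breakers of each step remain independent of the current configuration and of everything earlier. Every particle now has an infinite past.

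Define the *type* of a particle as the weak limit, as $n\to\infty$, of the empirical measure of its last $n$ jumps. One more jump does not change this limit, so a particle keeps its type forever. Let $Z$ and $Z'$ be the ranked configurations, with the types attached, at times $-1$ and $0$.

**Lemma 1.** *Almost surely all types exist, and $Z$ and $Z'$ have the same law. The jumps of the step from $Z$ to $Z'$ have the following properties.*

**(F)** *Indexed by rank before the step, and given $Z$, they are independent with law $g$.*

**(B)** *Indexed by rank after the step, and given $Z'$, they are independent, and the law of each is the type of the particle that made it.*

*Proof.* Let $X'$ be the configuration at time $0$, without types. Let $a_i(1),a_i(2),\dots$ be the past jumps of its $i$th particle, most recent first.

Fix $n$, and for the moment label the particles by their ranks at time $-n$. Their next $n$ jumps form an i.i.d. array with one row per particle, because the relabelling at each step depends only on the past. Condition on the configuration at time $-n$, the row sums and the tie-breakers. The rows are then still independent, and each is exchangeable. The conditioning determines $X'$ and every particle's rank at time $0$, so the same is true of the rows labelled by those ranks.

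Since $n$ is arbitrary, the law of $(X',a)$ is unchanged when finitely many entries of any one row $a_i$ are permuted. By de Finetti's theorem, the type $\nu'_i$ of the $i$th particle exists. Types are functions of the past, so (F) holds, and stationarity gives $Z\overset d=Z'$.

Let $\Phi$ be a bounded measurable function of $Z'$ and $(a_j(1))_{j\ne i}$. It is unaffected by finite permutations of row $i$. For bounded continuous $f$, therefore,

$$
\mathbb E\big[\Phi\,f(a_i(1))\big]
=\mathbb E\Big[\Phi\,\frac1n\sum_{m=1}^n f(a_i(m))\Big]
\xrightarrow[n\to\infty]{}\mathbb E\big[\Phi\,\nu_i'(f)\big].
$$

So $a_i(1)$ has conditional law $\nu'_i$ given $Z'$ and all the other jumps of the step. This is (B). ∎

From now on we look only at this one step.

## 3. Independence in both directions forces exponentials

Fix $k\ge1$ and write $G=g^{\otimes k}$.

**Lemma 2.** *Let $m\neq0$ be a measure on $\mathbb R^k$ such that $m'=m*G$ is finite on every orthant $[-r,\infty)^k$. Suppose that the map $(y,h)\mapsto(y+h,h)$ sends $m\otimes G$ to $m'\otimes\nu$ for some probability measure $\nu$. Then, for some $c>0$ and $\mathbf s=(s_1,\dots,s_k)\in S^k$,*

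$$
m(dy)=c\,e^{-\mathbf s\cdot y}\,dy,\qquad \nu=g_{s_1}\otimes\dots\otimes g_{s_k}.
$$

*Proof.* The measure $m$ is also finite on orthants, since

$$m'([-r-u,\infty)^k)\ge m([-r,\infty)^k)\,G([-u,\infty)^k)$$

and the last factor is positive for large $u$. Define its translates by $\tau_am(f)=\int f(y+a)\,m(dy)$. Here and below, test functions $f$ are nonnegative, continuous and compactly supported, so $\tau_am(f)$ is continuous in $a$. The hypothesis says that

$$
\tau_hm(f)\,G(dh)=m'(f)\,\nu(dh).\tag{1}
$$

Choose $f_0$ with $m'(f_0)=1$. Then (1) gives $\tau_hm(f)=\tau_hm(f_0)\,m'(f)$ for $G$-almost every $h$, and by continuity for every $h\in\operatorname{supp}G$. So all the translates $\tau_hm$ with $h\in\operatorname{supp}G$ are positive multiples of $m'$.

Consider the subgroup

$$\Gamma=\{a\in\mathbb R^k:\ \tau_am=\chi(a)\,m\text{ for some }\chi(a)>0\}.$$

If $m(f_1)=1$, then $\chi(a)=\tau_am(f_1)$. Hence $\chi$ is continuous and $\Gamma$ is closed. We have shown that $\Gamma$ contains all differences of points of $\operatorname{supp}G=(\operatorname{supp}g)^k$. Since $g$ is nonlattice, $\Gamma=\mathbb R^k$.

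The function $\chi$ is continuous and multiplicative, so $\chi(a)=e^{\mathbf s\cdot a}$ for some $\mathbf s\in\mathbb R^k$. Thus $e^{\mathbf s\cdot y}m(dy)$ is translation invariant, and is a multiple of Lebesgue measure. Finiteness on orthants gives $s_l>0$ for each $l$. Finally, (1) shows that the probability measure $\nu$ is proportional to $e^{\mathbf s\cdot h}G(dh)$. ∎

We apply this to $k$ tagged particles, measuring positions from an origin that depends only on the untagged ones. Let $x_i$, $h_i$ and $\nu_i$ be the starting position, jump and type of the particle with rank $i$ before the step. For an ordered tuple $I=(i_1,\dots,i_k)$ of distinct particles, take as origin $b=\max_{j\notin I}x_j$, and set

$$
Y_I=(x_{i_l}-b)_{l\le k},\qquad H_I=(h_{i_l})_{l\le k},\qquad
W_I=(\nu_{i_1},\dots,\nu_{i_k};\,u_1,u_2,\dots).
$$

Here $u_1\ge u_2\ge\cdots$ are the end positions $x_j+h_j-b$ of the untagged particles $j\notin I$, in decreasing order. The variable $W_I$ takes values in a standard Borel space.

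**Proposition 3.** *Almost surely, every particle has type $g_s$ for a unique $s\in S$, called its exponent. For each $k$ there is a σ-finite measure $K$ such that, for all measurable $F\ge0$,*

$$
\mathbb E\sum_IF(W_I,Y_I,H_I)=\int K(dw)\iint F(w,y,h)\,e^{-\mathbf s(w)\cdot y}\,dy\,G(dh),\tag{2}
$$

*where $\mathbf s(w)$ lists the exponents of the $k$ types recorded in $w$.*

*Proof.* Let $K_0$ be a mixture, with strictly positive weights, of the countably many laws of the $W_I$. Each of these laws has a density with respect to $K_0$. Multiply that density by the conditional law of $Y_I$ given $W_I=w$, and sum over $I$. This gives a kernel $m_w$, nonzero for $K_0$-almost every $w$, such that

$$\sum_I\mathbb P(W_I\in dw,\,Y_I\in dy)=K_0(dw)\,m_w(dy).$$

Put $m'_w=m_w*G$, and let $\nu_w$ be the product of the $k$ types recorded in $w$. We check the hypotheses of Lemma 2.

*Forwards.* The pair $(W_I,Y_I)$ is a function of $Z$ and the untagged jumps. So by (F),

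$$
\mathbb E\sum_IF(W_I,Y_I,H_I)=\int K_0(dw)\iint F(w,y,h)\,m_w(dy)\,G(dh).\tag{3}
$$

In particular, $\sum_I\mathbb P(W_I\in dw,\,Y_I+H_I\in dz)=K_0(dw)\,m'_w(dz)$.

*Backwards.* A sum over all tuples does not depend on how the particles are labelled, so we may label them by rank after the step. For a fixed tuple $I$ in these labels, the pair $(W_I,Y_I+H_I)$ is a function of $Z'$ and the untagged jumps. Indeed, undoing those jumps locates the origin $b$ relative to the configuration $Z'$. So by (B),

$$
\mathbb E\sum_IF(W_I,Y_I+H_I,H_I)=\int K_0(dw)\iint F(w,z,h)\,m'_w(dz)\,\nu_w(dh).\tag{4}
$$

*Finiteness.* If $u_n<-r$ and $Y_I+H_I\in[-r,\infty)^k$, then all the tagged particles are among the first $n+k$ after the step. At most $(n+k)^k$ tuples have this property, so

$$\int_{\{u_n<-r\}}m'_w([-r,\infty)^k)\,K_0(dw)\le(n+k)^k .$$

Since $u_n\to-\infty$, the measure $m'_w$ is finite on every orthant for almost every $w$.

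Now compare (3) and (4), using the indicator of an arbitrary measurable set of $w$'s times the indicator of a bounded rational box in $(z,h)=(y+h,h)$. These countably many boxes determine a locally finite measure. Hence, for almost every $w$, the map $(y,h)\mapsto(y+h,h)$ sends $m_w\otimes G$ to $m'_w\otimes\nu_w$.

By Lemma 2, the types recorded in $w$ have the form $g_s$, and $m_w(dy)=c(w)e^{-\mathbf s(w)\cdot y}dy$. The map $s\mapsto g_s$ is Borel, and it is injective because $g$ is not a point mass. So exponents are unique, and $\mathbf s(w)$ and $c(w)$ are measurable. Taking $K(dw)=c(w)K_0(dw)$ in (3) gives (2). ∎

By (2) with $k=2$, there are almost surely no ties before or after the step.

## 4. There is only one exponent

**Lemma 4.** *Almost surely, all particles have the same exponent.*

*Proof.* Let $\sigma$ and $\sigma'$ be the exponents of the leaders before and after the step. They have the same law, so for every $q$,

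$$
\mathbb P(\sigma\le q<\sigma')=\mathbb P(\sigma'\le q<\sigma).\tag{5}
$$

We compute both sides from (2) with $k=2$, writing $\mathbf s(w)=(s,t)$. The first tagged particle leads before the step and the second leads after it exactly when $(y,h)$ lies in

$$A_w=\{(y,h):\ y_1>\max(y_2,0),\ \ y_2+h_2>\max(y_1+h_1,u_1)\}.$$

Tagging the pair (old leader, new leader) gives

$$
\mathbb P(\sigma\le q<\sigma')=\int_{\{s\le q<t\}}K(dw)\int_{A_w}e^{-sy_1-ty_2}\,dy\,G(dh).
$$

Tagging the pair (new leader, old leader), and then exchanging $(y_1,h_1)$ with $(y_2,h_2)$ in the inner integral, gives

$$
\mathbb P(\sigma'\le q<\sigma)=\int_{\{s\le q<t\}}K(dw)\int_{A_w}e^{-sy_2-ty_1}\,dy\,G(dh).
$$

On the domain of integration, the first integrand is the second multiplied by $e^{(t-s)(y_1-y_2)}>1$.

Moreover, every $A_w$ has positive $dy\,G(dh)$-measure. Indeed $G(h_2>h_1)>0$, and for each such $h$ the set $A_w$ contains all $(y,h)$ with $0<y_1-y_2<h_2-h_1$ and $y_2$ large enough.

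The two integrals are finite, and equal by (5). Therefore $K(s\le q<t)=0$. By (2), almost surely no pair of particles has exponents $s\le q<t$. Letting $q$ range over the rationals proves the lemma. ∎

## 5. Proof of the theorem

Let $\mu$ be quasi-stationary, and let $\sigma\in S$ be the common exponent. Restrict (2) to the cone

$$C_k=\{y_1>\dots>y_k>0\}.$$

Exactly one tuple has $Y_I\in C_k$, namely $I=(1,\dots,k)$. So (2) says that, given $\sigma=s$, the vector $(x_l-x_{k+1})_{l\le k}$ has density proportional to

$$
e^{-s(y_1+\dots+y_k)}\quad\text{on }C_k.\tag{6}
$$

On the other hand, the top $k+1$ points $p_1>\dots>p_{k+1}$ of a Poisson process with intensity $se^{-sx}dx$ have joint density

$$\exp(-e^{-sp_{k+1}})\prod_{l=1}^{k+1}se^{-sp_l}.$$

Substituting $p_l=p_{k+1}+y_l$ for $l\le k$ and integrating out $p_{k+1}$ again gives a density proportional to (6). This holds for every $k$, so the conditional law of the configuration given $\sigma=s$ is $\mu_s$. Hence $\mu=\int\mu_s\,\pi(ds)$, where $\pi$ is the law of $\sigma$.

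The converse is the classical computation. Let $s\in S$. Independent jumps turn the Poisson process with intensity $se^{-sx}dx$ into the Poisson process with intensity

$$\Big(\int e^{sh}g(dh)\Big)\,se^{-sx}dx,$$

which is a translate of the original one. So $\mu_s$ is quasi-stationary, and so is every mixture of such laws. ∎

**Remark (finite systems).** Like [7, Theorem 4.2], the theorem concerns infinite configurations. The same proof recovers the fact [7, Lemma 5.2] that no system of $N$ particles, $2\le N<\infty$, is quasi-stationary. Lemma 1 and Proposition 3 with $k=1$ apply unchanged, with $u_n=-\infty$ for $n\ge N$. For $F=1$, the left side of (2) is then $N$, while the right side is infinite.
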